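\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\d{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of uniform convergence to quasi-stationarity for multi-dimensional birth and death processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This note concerns competitive multi-type birth and death processes, killed at the first extinction of a type. Champagnat and
  Villemonais proved that their conditional laws converge to a unique quasi-stationary distribution, exponentially fast in total
  variation and uniformly in the initial law. We give a short, self-contained proof. One explicit supermartingale shows that the mean
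  population size at time $1$, given survival, is bounded over all initial states. The theorem follows from this bound and the Markov
  property at deterministic times. The same argument handles strong intra-specific competition and neutral competition, in every
  dimension.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this note is the long-time behavior of a population of $r\geq1$ competing species, conditioned on the event that all of
them are still present.

Write $\ZZ_+=\{0,1,\ldots\}$, $\NN=\{1,2,\ldots\}$ and $|n|=n_1+\cdots+n_r$, and let $e_1,\ldots,e_r$ be the canonical basis of
$\ZZ^r$. The model, taken from~\cite{CV15}, is the Markov chain $(X_t,t\geq0)$ on $\ZZ_+^r$ which jumps
$$
\text{from $n$ to }
\begin{cases}
  n+e_j & \text{at rate } n_jb_j(n),\\
  n-e_j & \text{at rate } n_jD_j(n),
\end{cases}
\qquad
D_j(n):=d_j(n)+\Big(\sum_{k=1}^r c_{jk}(n)n_k\Big)^\gamma .
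$$
Here $\gamma>0$, and the birth, death and competition coefficients $b_j$, $d_j$, $c_{jk}$ are nonnegative functions. We set $E=\NN^r$
and $\d=\ZZ_+^r\setminus E$, and we stop $X$ at the time $\tau_\d$ when it enters $\d$.

A probability measure $\alpha$ on $E$ is a quasi-stationary distribution if $\PP_\alpha(X_t\in\cdot\mid t<\tau_\d)=\alpha$ for all
$t\geq0$. The property we want is that there are such an $\alpha$ and constants $C,\lambda>0$ with
\begin{equation}
  \label{eq:conv}
  \left\|\PP_\mu(X_t\in\cdot\mid t<\tau_\d)-\alpha\right\|_{TV}\leq Ce^{-\lambda t}
\end{equation}
for every $t\geq0$ and every probability measure $\mu$ on $E$. Taking $\mu$ quasi-stationary shows that $\alpha$ is then unique. The
difficulty is that the absorption rate is unbounded. The probability $\PP_n(1<\tau_\d)$ can be arbitrarily small, so estimates on the
unconditioned process do not pass directly to the conditioned one.

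Champagnat and Villemonais proved~\eqref{eq:conv} when intra-specific competition dominates~\cite[Thm.\,2.1]{CV15}, and for neutral
competition when $r<1+e\gamma$~\cite[Thm.\,3.1]{CV15}. Their proof, put in abstract form in~\cite{CV16b}, has three parts: a non-linear
evolution inequality for the conditional laws, exponential moments of return times to finite sets, and the general criterion
of~\cite[Thm.\,2.1]{CV16}. The work closest to ours is their later article~\cite{CV21}, which covers Lotka--Volterra rates in all
dimensions and was adapted to reaction networks by Hansen and Wiuf~\cite{HW}. It changes the first part and keeps the other two. For
two bounded functions $V$ and $\varphi$, the ratio $\EE_nV(X_t)/\EE_n\varphi(X_t)$ is differentiated, and H\"older's inequality leads to
a non-linear differential inequality, which is then integrated. The criteria of~\cite{CV23,Vel} give versions of~\eqref{eq:conv} in
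which $C$ depends on $\mu$.

We borrow from~\cite{CV21} the idea of controlling absorption by a second function $\varphi$, decaying like a power of $|n|$. Our
contribution is to compare it with the unbounded function $|n|$ in a \emph{linear} way: for suitable positive constants, the function
$$
t^p|n|-C_1e^{C_2t}|n|^{-\xi},
$$
set to $0$ on $\d$, is a supermartingale along $X$ for $t\in[0,1]$. It is negative at time $0$ whatever the initial state, and so
$\EE_n(|X_1|\mid1<\tau_\d)$ is bounded in $n$. This bound replaces both the non-linear analysis and the study of return times. Weighting
by a power of $t$ in order to forget the initial condition is a classical device for regularization estimates (see
e.g.~\cite{Herau}), and the bound is an analogue of moment production for the Boltzmann equation~\cite{Wennberg}. We conclude with the
Doeblin argument of~\cite{MSV,CV16}. It takes only a few lines here and is written out, so that no result on quasi-stationary
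distributions is used.

Section~\ref{sec:one} contains the theorem and its entire proof. The neutral case is obtained as a special case in
Section~\ref{sec:two}. Section~\ref{sec:ext} lists other models to which the proof applies.

\section{Birth and death processes with controlled inter-specific competition}
\label{sec:one}

We work under the following conditions on the coefficients.

\begin{hyp}
  \label{hyp1}
  \leavevmode
  \begin{description}
  \item[\textmd{(H1)}] For all $n\in E$ and $1\leq i\leq r$,
    $$
    0<b_i(n)\leq\bar b|n|^{\beta_1},\qquad 0\leq d_i(n)\leq\bar d|n|^{\beta_1},\qquad c_{ii}(n)\geq\underline c|n|^{-\beta_2},
    $$
    where $\bar b,\bar d,\underline c$ are positive constants and $0\leq\beta_1<\gamma(1-\beta_2)$.
  \item[\textmd{(H2)}] There is a constant $R>0$ such that, for $1\leq i\leq r$ and all but finitely many $n\in E$,
    $$
    \sum_{1\leq j\neq k\leq r}c_{jk}(n)+\frac1{|n|}\sum_{j=1}^rc_{jj}(n)\leq R\,c_{ii}(n).
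    $$
  \end{description}
\end{hyp}

Under (H1), every jump between neighboring points of $E$ has a positive rate. Hence $X$ is irreducible in $E$, that is,
$\PP_n(X_t=m)>0$ for all $n,m\in E$ and $t>0$.

\begin{thm}
  \label{thm:one}
  If Assumption~\ref{hyp1} holds, then $X$ has a unique quasi-stationary distribution $\alpha$, and~\eqref{eq:conv} is satisfied for
  some $C,\lambda>0$.
\end{thm}

\begin{rem}
  Condition (H1) is that of~\cite{CV15}. Condition (H2) is weaker than its counterpart there, which asks the left-hand side to be
  $o(c_{ii}(n))$. Thus Theorem~\ref{thm:one} contains~\cite[Thm.\,2.1]{CV15}.
\end{rem}

Let $q(n,m)$ be the jump rate from $n$ to $m\neq n$, and put $q(n,n)=0$. Apart from irreducibility, the proof involves the rates only
through
\begin{equation}
  \label{eq:def}
  \kappa(n)=\sum_{m\in\d}q(n,m)\qquad\text{and}\qquad\Delta(n)=\sum_{m\in E}q(n,m)\,\frac{|n|-|m|}{|n|},\qquad n\in E.
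\end{equation}
These are the absorption rate, and the relative speed at which the other jumps reduce the population. We shall check that there are
$\eta,\xi>0$ such that
\begin{equation}
  \label{eq:drift}
  \Delta(n)\geq|n|^\eta\quad\text{and}\quad\kappa(n)\leq\xi\Delta(n)\qquad\text{for all but finitely many }n\in E.
\end{equation}
Conditions of this type are also used in~\cite{CV21,HW}. The next proposition is the heart of the proof.

\begin{prop}
  \label{prop:mean}
  If~\eqref{eq:drift} holds, then $X$ does not explode and there is a constant $M$ such that
  \begin{equation}
    \label{eq:mean}
    \EE_n\big(|X_1|\;\big|\;1<\tau_\d\big)\leq M,\qquad\forall n\in E.
  \end{equation}
\end{prop}

\begin{proof}
  Let $V(n)=|n|$ and $\varphi(n)=|n|^{-\xi}$ on $E$, and $V=\varphi=0$ on $\d$. On functions vanishing on $\d$, the generator of $X$ is
  $$
  Lf(n)=\sum_{m\in E}q(n,m)\,[f(m)-f(n)]-\kappa(n)f(n),\qquad n\in E.
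  $$
  Therefore $LV=-(\Delta+\kappa)V$. The convexity inequality $|m|^{-\xi}-|n|^{-\xi}\geq\xi|n|^{-\xi-1}(|n|-|m|)$ gives
  $L\varphi\geq(\xi\Delta-\kappa)\varphi$. By~\eqref{eq:drift}, there is thus $a\geq0$ such that, on all of $E$,
  $$
  LV\leq(a-V^\eta)V\qquad\text{and}\qquad L\varphi\geq-a\varphi.
  $$

  Set $p=1+(1+\xi)/\eta$. On $[0,1]\times E$ we have
  \begin{equation}
    \label{eq:key}
    \Big(\frac{\d}{\d t}+L\Big)(t^pV)\;\leq\;t^{p-1}V\,(p+a-tV^\eta)\;\leq\;(p+a)^p\varphi.
  \end{equation}
  Indeed, the middle term is nonpositive unless $t<(p+a)V^{-\eta}$, and in that case
  $t^{p-1}V\leq(p+a)^{p-1}V^{-\xi}$. On the other hand, $(\frac{\d}{\d t}+L)(e^{(a+1)t}\varphi)\geq\varphi$. Consequently the function
  $$
  F(t,n)=t^pV(n)-(p+a)^pe^{(a+1)t}\varphi(n),\qquad t\in[0,1],
  $$
  satisfies $(\frac{\d}{\d t}+L)F\leq0$. Moreover $F(0,\cdot)\leq0$ and $F\geq-M$, where $M=(p+a)^pe^{a+1}$.

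  Let $\sigma_k=\inf\{t\geq0:V(X_t)\geq k\}$. The chain stopped at $\sigma_k$ has finitely many accessible states, so Dynkin's formula
  applies to it. Applied to $e^{-at}V$, it gives $\PP_n(\sigma_k\leq t)\leq e^{at}|n|/k$. Hence $\sigma_k\to\infty$ almost surely, and
  $X$ does not explode. Applied to $F$, it gives $\EE_nF(1\wedge\sigma_k,X_{1\wedge\sigma_k})\leq0$. Since $F$ is bounded below, Fatou's
  lemma yields $\EE_nF(1,X_1)\leq0$, that is,
  $$
  \EE_nV(X_1)\leq M\,\EE_n\varphi(X_1).
  $$
  The right-hand side is at most $M\,\PP_n(1<\tau_\d)$, which proves~\eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
  Step~1 verifies~\eqref{eq:drift}. The other steps use only~\eqref{eq:mean} and irreducibility. Steps~2 and~3 give, at integer times,
  the conditions called (A1) and (A2) in~\cite{CV16}.

  \medskip\noindent\textit{Step 1: Proof of~\eqref{eq:drift}.}\\
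  For our rates,
  $$
  \kappa(n)=\sum_{j:\,n_j=1}D_j(n),\qquad |n|\,\Delta(n)=\sum_{j:\,n_j\geq2}n_jD_j(n)-\sum_{j=1}^rn_jb_j(n).
  $$
  Let $|n|$ be large, choose $i=i(n)$ with $n_i\geq|n|/r\geq2$, and put $w(n)=(c_{ii}(n)|n|)^\gamma$. By (H1),
  $w(n)\geq\underline c^\gamma|n|^{\gamma(1-\beta_2)}$, so $|n|^{\beta_1}=o(w(n))$. Keeping only the deaths of type $i$, we get
  $$
  \Delta(n)\geq\frac{w(n)}{r^{1+\gamma}}-\bar b|n|^{\beta_1}\geq\frac{w(n)}{2r^{1+\gamma}}.
  $$
  This gives the first half of~\eqref{eq:drift} for any $\eta\in(0,\gamma(1-\beta_2))$. If $n_j=1$, then (H2) implies
  $$
  \sum_{k=1}^rc_{jk}(n)n_k\leq|n|\sum_{k\neq j}c_{jk}(n)+c_{jj}(n)\leq R\,c_{ii}(n)|n|.
  $$
  Hence $\kappa(n)\leq r\bar d|n|^{\beta_1}+rR^\gamma w(n)=O(w(n))$, which gives the second half. By Proposition~\ref{prop:mean},
  \eqref{eq:mean} holds.

  \medskip\noindent\textit{Step 2: Reaching a fixed state.}\\
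  Write $P_t(n,\cdot)=\PP_n(X_t\in\cdot)$ and $u_t(n)=\PP_n(t<\tau_\d)>0$ for $n\in E$. Fix $o\in E$, and let
  $\rho=P_1(o,o)\in(0,1]$ and $K=\{m\in E:|m|\leq2M/\rho\}$. By~\eqref{eq:mean} and Markov's inequality,
  \begin{equation}
    \label{eq:tight}
    P_1(n,E\setminus K)\leq\frac\rho2\,u_1(n),\qquad\forall n\in E.
  \end{equation}
  As $K$ is finite, there is $\delta\in(0,1]$ such that $P_1(m,o)\geq\delta$ and $P_1(o,m)\geq\delta$ for all $m\in K$. Thus
  \begin{equation}
    \label{eq:A1}
    P_2(n,o)\geq\delta P_1(n,K)\geq\frac\delta2\,u_1(n)\geq\frac\delta2\,u_2(n),\qquad\forall n\in E.
  \end{equation}

  \medskip\noindent\textit{Step 3: Comparison of survival probabilities.}\\
  We show by induction on $k\in\ZZ_+$ that
  \begin{equation}
    \label{eq:A2}
    u_k(n)\leq\frac2\delta\,u_k(o),\qquad\forall n\in E.
  \end{equation}
  The case $k=0$ is clear. Since $u_{k+1}(o)\geq P_1(o,m)u_k(m)$ for every $m\in E$, we have $u_k\leq u_{k+1}(o)/\delta$ on $K$, and
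  $\rho u_k(o)\leq u_{k+1}(o)$. Using~\eqref{eq:tight} and the induction hypothesis outside $K$, we obtain
  $$
  u_{k+1}(n)=\sum_{m\in E}P_1(n,m)u_k(m)\leq\frac{u_{k+1}(o)}\delta+\frac\rho2\cdot\frac2\delta\,u_k(o)\leq\frac2\delta\,u_{k+1}(o).
  $$

  \medskip\noindent\textit{Step 4: Proof of~\eqref{eq:conv}.}\\
  Fix $A\subset E$. Let $g_t(n)=\PP_n(X_t\in A\mid t<\tau_\d)$ and $I_t=[\inf_Eg_t,\sup_Eg_t]\subset[0,1]$. By the Markov property,
  $$
  g_{t+s}(n)=\sum_{m\in E}\frac{P_s(n,m)u_t(m)}{u_{t+s}(n)}\;g_t(m),\qquad s,t\geq0.
  $$
  The weights sum to $1$, so $I_{t+s}\subset I_t$. When $s=2$ and $t=k\in\ZZ_+$, \eqref{eq:A1} and~\eqref{eq:A2} show that the weight of
  $o$ is
  $$
  \frac{P_2(n,o)u_k(o)}{u_{k+2}(n)}\geq\frac{P_2(n,o)}{u_2(n)}\cdot\frac{u_k(o)}{\sup_Eu_k}\geq\theta:=\frac{\delta^2}4.
  $$
  Hence $I_{k+2}\subset\theta g_k(o)+(1-\theta)I_k$. It follows that $I_t$ has length at most $(1-\theta)^{\lfloor t/2\rfloor}$, and
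  these nested intervals have a single common point $\alpha(A)$. For any initial law $\mu$ on $E$, the number
  $\PP_\mu(X_t\in A\mid t<\tau_\d)=\mu(u_tg_t)/\mu(u_t)$ also lies in $I_t$. Therefore
  $$
  \big|\PP_\mu(X_t\in A\mid t<\tau_\d)-\alpha(A)\big|\leq(1-\theta)^{\lfloor t/2\rfloor}.
  $$
  This bound is uniform in $A$. So $\alpha$ is a probability measure, and~\eqref{eq:conv} holds with $C=2/(1-\theta)$ and
  $\lambda=-\frac12\log(1-\theta)$.

  Finally, the map $\Phi_s:\mu\mapsto\PP_\mu(X_s\in\cdot\mid s<\tau_\d)$ is continuous in total variation, because $\mu(u_s)>0$ for
  every $\mu$. Letting $t\to\infty$ in $\Phi_s(\Phi_t\mu)=\Phi_{t+s}\mu$ gives $\Phi_s\alpha=\alpha$. Thus $\alpha$ is
  quasi-stationary, and it is unique by~\eqref{eq:conv}.
\end{proof}

\section{Neutral competition in arbitrary dimension}
\label{sec:two}

We turn to the second setting of~\cite{CV15}, where competition does not depend on the types.

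\begin{hyp}
  \label{hyp2}
  \leavevmode
  \begin{description}
  \item[\textmd{(H3)}] The bounds on $b_i$ and $d_i$ in \textup{(H1)} hold for some $\beta_1\in[0,\gamma)$.
  \item[\textmd{(H4)}] All the functions $c_{ij}$ are equal to the same constant $c>0$.
  \end{description}
\end{hyp}

\begin{thm}
  \label{thm:two}
  If Assumption~\ref{hyp2} holds, then so does the conclusion of Theorem~\ref{thm:one}, for every $r\geq1$ and $\gamma>0$.
\end{thm}

\begin{rem}
  This is~\cite[Thm.\,3.1]{CV15} without the restriction $r<1+e\gamma$. The method of~\cite{CV21} already needs no restriction on the
  dimension; what we claim here is only the simpler proof.
\end{rem}

\begin{proof}
  Assumption~\ref{hyp1} is satisfied with $\underline c=c$, $\beta_2=0$ and $R=r^2$.
\end{proof}

\section{Other models covered by the same proof}
\label{sec:ext}

The form of the rates mattered only for Step~1 and for irreducibility. This leads to the following statement.

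\begin{prop}
  \label{prop:ext}
  Let $X$ be a continuous-time Markov chain on $E\cup\d$ with finite total jump rates, absorbed in $\d$ and irreducible in $E$, such
  that $\sum_{m\in E}q(n,m)|m|<\infty$ for all $n\in E$. If the functions~\eqref{eq:def} satisfy~\eqref{eq:drift}, then the conclusion
  of Theorem~\ref{thm:one} holds.
\end{prop}

\begin{proof}
  Before $\sigma_k\wedge\tau_\d$ the chain stays in a finite set, from which the jumps of $V$ are integrable. Dynkin's formula up to
  $\sigma_k$ therefore remains valid, and so does the proof of Proposition~\ref{prop:mean}. Steps~2 to~4 are unchanged.
\end{proof}

The first two examples below are the models of~\cite[Sec.\,4]{CV15}, and the third is that of~\cite[Thm.\,1.1]{CV21}.

\bigskip\noindent\textbf{Catastrophes.} Under Assumption~\ref{hyp1}, add a jump from $n$ to $\d$ at a rate $O(w(n))$, with $w$ as in
Step~1. Then $\Delta$ is unchanged and $\kappa=O(w)$ still, so~\eqref{eq:drift} holds. Similarly, consider an irreducible birth and
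death chain with $r=1$ whose total birth rate is at most $\bar bn$ and whose total death rate is at least $\underline cn^2$, for large
$n$. Then $\Delta(n)\geq\underline cn-\bar b$ for large $n$, and any catastrophe rate $O(n)$ is allowed.

\bigskip\noindent\textbf{Multiple births.} Under Assumption~\ref{hyp1}, let each birth add a random vector of $\ZZ_+^r$ whose mean size
is bounded uniformly in the current state, and suppose that the chain remains irreducible in $E$. The birth term in $\Delta(n)$ is
still $O(|n|^{\beta_1})$, so Step~1 applies.

\bigskip\noindent\textbf{Lotka--Volterra rates with weak cooperation.} Let the individual birth and death rates of type $i$ be
$b_i+\sum_jc'_{ij}n_j$ and $d_i+\sum_jc_{ij}n_j$, with constants $b_i,d_i>0$ and $c_{ij},c'_{ij}\geq0$. Assume that
$Q(x)=\sum_{i,j}(c_{ij}-c'_{ij})x_ix_j$ is positive on $[0,\infty)^r\setminus\{0\}$. By compactness, $Q(n)\geq\varepsilon|n|^2$ for
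some $\varepsilon>0$. Since $\kappa(n)=O(|n|)$ and $|n|\Delta(n)=Q(n)+O(|n|)$, condition~\eqref{eq:drift} holds with $\eta=1/2$.

\end{document}
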